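\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bs}{Bs}

\title{Anticanonical divisors on Fano fivefolds via vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of H\"oring and \'Smiech on the anticanonical system of Fano fivefolds with canonical Gorenstein singularities. It needs no minimal model program, and a three-line consequence of Koll\'ar's vanishing theorem replaces both subadjunction and the positivity theorem behind Ou's inequality.
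\end{abstract}

\maketitle

\section{Introduction}

A general anticanonical divisor on a smooth Fano threefold is smooth \cite{Sho80}, and on a canonical Gorenstein Fano fourfold it has canonical singularities \cite[Thm 5.2]{Kaw00}. This note gives a simpler proof of the result of H\"oring and \'Smiech in the next dimension.

\begin{theorem}[{\cite[Thm 1.1]{HS20}}] \label{theoremmain}
Let $X$ be a normal projective fivefold with canonical Gorenstein singularities such that $-K_X$ is ample.
\begin{enumerate}
\item The space $H^0(X,-K_X)$ has dimension at least four.
\item If a general divisor $D\in|-K_X|$ is reduced, its singularities are canonical.
\end{enumerate}
\end{theorem}

We know of no earlier proof other than that of \cite{HS20}. There the first statement comes from Ou's inequality for the second Chern class \cite[Cor. 1.5]{Ou23}, applied on a terminal model \cite{BCHM10}. The second uses inversion of adjunction, Fujino's extension theorem for minimal lc centres \cite{Fuj11}, subadjunction \cite{Kaw98}, and a nonvanishing theorem for klt threefolds. That theorem in turn uses $\Q$-factorial and canonical modifications, a uniruledness criterion, and nonvanishing theorems of Kawamata \cite{Kaw00} and Xie \cite{Xie09}.

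None of these results is assumed here. Ou's theorem and subadjunction both rest on the positivity of relative canonical bundles, but Theorem \ref{theoremmain} only needs a lower bound for the degree of a line bundle on a curve $C$. Such a bound holds for a simple reason: \emph{no vanishing theorem can apply to $H^1(C,K_C)$}. This is Lemma \ref{lemmacurve}, and we use it twice.
\begin{itemize}
\item Applied to the leaves of a foliation that meet a curve, it gives the required case of the Chern class inequality (Proposition \ref{propositionchern}).
\item Applied to one exceptional divisor of a log resolution, it bounds the canonical degree of its centre. This is enough for nonvanishing (Proposition \ref{propositionnonv}), so we never construct a boundary on the centre.
\end{itemize}
Besides resolution of singularities and vanishing theorems, we use three standard facts about semistable sheaves, foliations and abelian varieties, recalled below. A reader who grants Ou's inequality on a terminal model, as in \cite{HS20}, can skip the proof of Proposition \ref{propositionchern} and the first two of these facts.

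Several steps are borrowed. Lemma \ref{lemmacurve} is the easy step in Koll\'ar's derivation of semipositivity from vanishing \cite{Kol86}; our point is that this step is already enough. Proposition \ref{propositionchern} follows the outline of Miyaoka \cite{Miy87} and Ou, with the graph construction of Bogomolov and McQuillan \cite{BM16}. Lifting sections from a centre in the base locus is the usual method \cite{Amb99,Kaw00,Flo13}, and a numerical form of subadjunction appears, with a different proof, in \cite{CH20}. In Proposition \ref{propositionnonv} the Fourier--Mukai argument is Xie's, the splitting argument is as in \cite{Kov00}, and the use of $\chi(L)+\chi(-L)$ is taken from \cite{HS20}.

\section{Basic facts}

All varieties are complex, and our terminology is that of \cite{KM98}. Pull-backs and restrictions of a Cartier divisor $L$ are again denoted by $L$. If $L$ is ample on a normal projective variety $V$ of dimension $n$, we write $\chi(V,tL)=\sum a_it^i$. By Riemann--Roch,
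\begin{equation} \label{eq:RR1}
a_n=\frac{L^n}{n!},\qquad a_{n-1}=\frac{-K_V\cdot L^{n-1}}{2\,(n-1)!},\qquad a_0=\chi(\sO_V).
\end{equation}
If $V$ has canonical, hence rational, singularities and $Y\to V$ is a resolution, then also
\begin{equation} \label{eq:RR2}
a_{n-2}=\frac{(K_Y^2+c_2(Y))\cdot L^{n-2}}{12\,(n-2)!}.
\end{equation}

We use Kawamata--Viehweg vanishing in its absolute and relative forms, together with two variants. Let $f\colon E\to W$ be a surjective morphism of projective varieties, with $E$ smooth.
\begin{enumerate}
\item[(V1)] Let $P$ be a Cartier divisor with $P\sim_\Q K_E+\Theta+f^*H$, where $(E,\Theta)$ is klt and $H$ is an ample $\Q$-divisor. Then $H^i(W,f_*\sO_E(P))=0$ for $i>0$ \cite[Thm 10.19]{Kol95}.
\item[(V2)] If $L$ is an ample Cartier divisor on $W$, then $H^i(E,-L)=0$ for $i<\dim W$ \cite[Ex. 4.3.7]{Laz04}.
\end{enumerate}
The three other facts are as follows.
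\begin{enumerate}
\item[(F1)] Let $Y\to V$ be a resolution, with $V$ and $L$ as above. Let $\sG$ be a torsion-free sheaf of rank $\rho$ on $Y$, semistable with respect to $L^{n-1}$. Then $\sG$ is semistable on a curve cut out by general members of $|mL|$ for $m\gg0$ \cite{Fle84}. It also satisfies Bogomolov's inequality $(2\rho\,c_2(\sG)-(\rho-1)c_1(\sG)^2)\cdot L^{n-2}\ge0$; see \cite[Thm 3.2]{Lan04}.
\item[(F2)] If a foliation on a projective manifold is regular along a complete curve $C$ and its restriction to $C$ is ample, then the leaves through the points of $C$ are algebraic \cite{Bos01,BM16}; see \cite[Sect. 4.2]{KST07}.
\item[(F3)] A bounded complex of coherent sheaves on an abelian variety is zero in the derived category if all its twists by elements of $\Pic^0$ have no hypercohomology. Indeed its Fourier--Mukai transform is zero, and this transform is an equivalence \cite[Thm 2.2]{Muk81}.
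\end{enumerate}

\begin{lemma} \label{lemmacurve}
Let $g\colon\Gamma\to C$ be a morphism from a projective manifold onto a smooth curve. Let $P$ be a Cartier divisor with $P\sim_\Q K_\Gamma+\Theta+g^*\Lambda$, where $(\Gamma,\Theta)$ is klt and $\Lambda$ is a $\Q$-divisor on $C$. If there is a nonzero map $g_*\sO_\Gamma(P)\to\sO_C(Q)$ for a divisor $Q$ on $C$, then
\[
\deg Q\ge\deg(K_C+\Lambda).
\]
\end{lemma}

\begin{proof}
Otherwise $\Lambda+K_C-Q$ is ample, so $g_*\sO_\Gamma(P)\otimes\sO_C(K_C-Q)$ has no $H^1$ by (V1). This sheaf has a generically surjective map to $\sO_C(K_C)$. Hence $H^1(C,K_C)=0$, which is absurd.
\end{proof}

The first application bounds the coefficient \eqref{eq:RR2}.

\begin{proposition} \label{propositionchern}
Let $V$ be a projective variety of dimension $n\ge3$ with canonical singularities. Let $L$ be an ample Cartier divisor such that $-K_V\sim rL$ with $r\in\{0,1\}$. Then
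\[
a_{n-2}\ge\frac{r^2L^n}{12\,(n-2)!}.
\]
\end{proposition}

\begin{proof}
In codimension two $V$ has Du Val singularities. So we can choose a resolution $Y\to V$ that is crepant outside a subset of codimension at least three in $V$. Then $K_Y^2\cdot L^{n-2}=r^2L^n$, and by \eqref{eq:RR2} we have to show that $c_2(Y)\cdot L^{n-2}\ge0$.

Let $\sG_i$ be the graded pieces of the Harder--Narasimhan filtration of $T_Y$ with respect to $L^{n-1}$. Their degrees $\delta_i=c_1(\sG_i)\cdot L^{n-1}$ add up to $rL^n$. If all the $\delta_i$ are nonnegative, then additivity of $c_1^2-2c_2$, Bogomolov's inequality and the Hodge index theorem give
\[
(K_Y^2-2c_2(Y))\cdot L^{n-2}\le\sum_i\frac{c_1(\sG_i)^2\cdot L^{n-2}}{\operatorname{rk}\sG_i}\le\sum_i\frac{\delta_i^2}{L^n}\le r^2L^n,
\]
and we are done.

Suppose that some $\delta_i$ is negative. Then another one is positive. Let $\sF\subset T_Y$ be the step of the filtration made up of the pieces of positive degree, and let $C$ be a general curve as in (F1). It avoids any given subset of codimension two in $V$, so the $\sG_i$ are locally free along $C$. By (F1) the bundle $\sF|_C$ is ample, while $(T_Y/\sF)|_C$ has no subbundle of positive degree and
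\begin{equation} \label{eq:negative}
\deg(T_Y/\sF)|_C=rL\cdot C-\deg\sF|_C<0.
\end{equation}
The map $\bigwedge^2\sF\to T_Y/\sF$ given by the Lie bracket therefore vanishes on the general curve $C$, so $\sF$ is a foliation. By (F2) its general leaves are algebraic. After blowing up $Y$, their closures are the general fibres of a morphism $\varphi\colon Y\to B$ with connected fibres. From now on we only use that $K_Y+rL\sim A$, where $A$ is effective and exceptional over $V$. We choose $C$ again so that it also avoids the exceptional locus of $Y\to V$ and $\varphi(C)$ meets the open set over which $\varphi$ is smooth.

Let $\Gamma_0$ be the component of $C\times_BY$ that dominates $C$. By Frobenius' theorem, the germs $\{x\}\times(\text{leaf through }x)$, for $x\in C$, sweep out an analytic submanifold $U\subset C\times Y$. It contains the graph of $C\subset Y$ with normal bundle $\sF|_C$. Since $U$ lies in $\Gamma_0$ and has the same dimension, it lifts to an open subset of the normalisation of $\Gamma_0$ (cf.\ \cite[Sect. 4.2]{KST07}). Resolving singularities away from $U$, we obtain a projective manifold $\Gamma$ and a morphism $g\colon\Gamma\to C$ with a section $\sigma$ whose normal bundle is $\sF|_C$. For general $x\in C$, the fibre $G=g^{-1}(x)$ is the fibre of $\varphi$ through $x$, and $\sigma(x)$ is the point $x$.

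Put $P=K_\Gamma+rL$. As $L$ is semiample on $\Gamma$, Lemma \ref{lemmacurve} applies with $\Lambda=0$. We have $P|_G\sim A|_G$ and $x\notin\operatorname{Supp}A$, so $P|_G$ has a section that does not vanish at $\sigma(x)$. Thus the evaluation map $g_*\sO_\Gamma(P)\to\sigma^*\sO_\Gamma(P)$ is nonzero, and
\[
\deg K_C\le\deg\sigma^*P=\deg K_C-\deg\sF|_C+rL\cdot C.
\]
This contradicts \eqref{eq:negative}.
\end{proof}

The second application is a nonvanishing statement. Its hypotheses are what a log resolution will provide directly.

\begin{proposition} \label{propositionnonv}
Let $f\colon E\to W$ be a morphism from a projective manifold onto a projective variety of dimension $d\le3$, and let $L$ be an ample Cartier divisor on $W$. Let $0<\varepsilon<1$ be rational, with $\varepsilon L^3<1$ if $d=3$. Suppose that $P$ is an effective Cartier divisor on $E$ such that
\begin{enumerate}
\item[(a)] the natural map $\sO_W\to Rf_*\sO_E(P)$ is an isomorphism;
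\item[(b)] $P+\varepsilon L\sim_\Q K_E+\Theta$ for some klt pair $(E,\Theta)$.
\end{enumerate}
Then $H^0(W,L)\ne0$.
\end{proposition}

\begin{proof}
The isomorphism (a) factors through $Rf_*\sO_E$. Hence $f_*\sO_E=\sO_W$, so $W$ is normal and $f$ has connected fibres. For the same reason, pull-back gives injections
\begin{equation} \label{eq:injective}
H^i(W,tL)\hookrightarrow H^i(E,tL)\qquad\text{for all }i,t\in\mathbb Z.
\end{equation}
By (V1), every line bundle on $W$ that is numerically equivalent to $L$ has no higher cohomology. In particular $h^0(W,L)=\chi(W,L)$. We argue by induction on $d$.

Suppose first that $h^1(W,\sO_W)>0$, so that the Albanese morphism $u\colon W\to\Alb(W)$ is not constant. By generic smoothness and base change, (a) and (b) hold over each component of a general fibre of $W\to u(W)$. So $u_*\sO_W(L)\ne0$ by induction. By (F3), applied to $Ru_*\sO_W(L)$, some numerically trivial twist of $L$ has nonzero cohomology. This can only be in degree zero, so $\chi(W,L)>0$.

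From now on let $h^1(W,\sO_W)=0$. If $d\le1$, then $W$ is a point or $\mathbb P^1$ and the statement is clear. Otherwise let $C\subset W$ be the curve cut out by $d-1$ general members of a very ample system $|mL|$. It is smooth and lies in the smooth locus of $W$. Let $g\colon\Gamma=f^{-1}(C)\to C$ be the restriction of $f$, and put $H=(d-1)mL$. Then $\Gamma$ is smooth, $(\Gamma,\Theta|_\Gamma)$ is klt, and restricting (a) and (b) gives
\[
g_*\sO_\Gamma(P)=\sO_C,\qquad P|_\Gamma\sim_\Q K_\Gamma+\Theta|_\Gamma-g^*(H+\varepsilon L).
\]
Lemma \ref{lemmacurve} with $Q=0$ yields $0\ge\deg K_C-(H+\varepsilon L)\cdot C=(K_W-\varepsilon L)\cdot C$, that is,
\begin{equation} \label{eq:degree}
K_W\cdot L^{d-1}\le\varepsilon L^d.
\end{equation}
If $d=2$, this gives $\chi(W,L)=\frac12(L^2-K_W\cdot L)+\chi(\sO_W)>\chi(\sO_W)\ge1$.

Let $d=3$. The left-hand side of \eqref{eq:degree} is an integer, so $K_W\cdot L^2\le0$. By \eqref{eq:injective} and (V2) we have $\chi(W,-L)=-h^3(W,-L)\le0$. Thus \eqref{eq:RR1} gives
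\[
\chi(W,L)\ge\chi(W,L)+\chi(W,-L)=2\chi(\sO_W)-\tfrac12K_W\cdot L^2\ge2-2h^3(W,\sO_W),
\]
and we are done unless $h^3(W,\sO_W)\ne0$.

In that case let $W'\to W$ be a resolution. Some smooth birational model of $E$ maps to $W'$, so the injection $H^3(W,\sO_W)\hookrightarrow H^3(E,\sO_E)$ factors through $H^3(W',\sO_{W'})$. Hence $W'$ has an effective canonical divisor. Its push-forward to $W$ is effective of degree $K_W\cdot L^2\le0$, so it is zero. Therefore $K_W\sim0$ and $W$ has canonical singularities. Now $a_3>0$, $a_2=0$ and $a_0=h^2(W,\sO_W)\ge0$, while $a_1\ge0$ by Proposition \ref{propositionchern} with $r=0$. So again $\chi(W,L)>0$.
\end{proof}

\section{Proof of the main theorem}

Throughout this section $L=-K_X$.

\begin{proof}[Proof of Theorem \ref{theoremmain}(1)]
Let $p(t)=\chi(X,tL)$. Kawamata--Viehweg vanishing gives $p(0)=1$ and $p(1)=h^0(X,L)$, and Serre duality gives $p(-1-t)=-p(t)$. So there are $\alpha,\beta\in\Q$ such that
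\[
p(t)=(2t+1)\bigl(1+\alpha(t^2+t)+\beta(t^2+t)^2\bigr).
\]
The coefficient of $t^3$ is $a_3=2\alpha+4\beta$, and it is positive by Proposition \ref{propositionchern} with $r=1$. Hence $h^0(X,L)=3(1+2\alpha+4\beta)=3+3a_3>3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}(2)]
Take a log resolution $\pi\colon Y\to X$ of the linear system $|L|$ that is a composition of blow-ups with centres of codimension at least two. Since $D$ is general, $\pi$ is a log resolution of $(X,D)$, and every exceptional component of $\pi^*D$ lies over $\Bs|L|$. The components of the strict transform $D'$ of $D$ meet only over $\Bs|L|$. So we can make $D'$ smooth by further blow-ups, keeping these properties. Write $K_Y=\pi^*K_X+A$, where $A$ is effective, exceptional and integral.

It suffices to show that the exceptional divisor $A'=A-\pi^*D+D'$ is effective. Indeed, $K_Y+D'=\pi^*(K_X+D)+A'$ then shows that $(X,D)$ is plt, so $D$ is normal \cite[Prop. 5.51]{KM98}. By adjunction the discrepancy divisor of $D'\to D$ is $A'|_{D'}\ge0$, so $D$ has canonical singularities.

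Suppose that $A'$ is not effective. Then some exceptional prime divisor has coefficient at least one in $\pi^*D-A$. By the construction of $\pi$ there is an exceptional $\Q$-divisor $R$, with coefficient in $(0,1)$ along every exceptional prime divisor, such that $L-R$ is ample on $Y$. Fix a rational number $0<\varepsilon<1$ such that $\varepsilon L^3\cdot Z<1$ for each of the finitely many threefolds $Z\subset X$ that are images of exceptional prime divisors. Let $c$ be the largest number such that all coefficients of
\[
\Delta=c\,\pi^*D+\varepsilon R-A
\]
are at most one. Then $c$ is rational and $0<c<1$. Since $D$ is reduced, the non-exceptional components of $\Delta$ have coefficient $c$, so those of coefficient one are exceptional. After slightly decreasing some coefficients of $R$, there is exactly one such component $E$. Its image $W=\pi(E)$ has dimension at most three. All coefficients of $\varepsilon R-A$ are less than one, so $E$ is a component of $\pi^*D$, and therefore $W\subset\Bs|L|$.

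Write $\Delta=E+\Theta-P$, where $\Theta$ is the fractional part of $\Delta$. Then $P$ is effective, exceptional and integral, and $E$ is not a component of $\Theta$ or $P$. We have
\begin{equation} \label{eq:main}
P-E+\varepsilon L\sim_\Q K_Y+\Theta+N,\qquad\text{where }N=(1-c)L+\varepsilon(L-R)\text{ is ample}.
\end{equation}
Kawamata--Viehweg vanishing gives, for $i>0$,
\[
H^i(Y,P-E+L)=0,\qquad R^i\pi_*\sO_Y(P-E)=0,\qquad R^i\pi_*\sO_Y(P)=0.
\]
For the last of these, use the boundary $\Theta+(1-\eta)E$ and the ample divisor $N+\eta E$, with $0<\eta\ll1$. Now push forward the sequence
\[
0\to\sO_Y(P-E)\to\sO_Y(P)\to\sO_E(P)\to0.
\]
We find that $R^i\pi_*\sO_E(P)=0$ for $i>0$, and that $\sO_X=\pi_*\sO_Y(P)\to\pi_*\sO_E(P)$ is surjective. This map factors through the subsheaf $\sO_W$, so $\pi_*\sO_E(P)=\sO_W$. Thus $E\to W$ and $P|_E$ satisfy hypothesis (a) of Proposition \ref{propositionnonv}. For (b), restrict \eqref{eq:main} to $E$ and replace $N|_E$ by a general effective $\Q$-divisor with small coefficients in its class.

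Hence $H^0(W,L)\ne0$. Since $H^1(Y,P-E+L)=0$, the restriction map
\[
H^0(X,L)=H^0(Y,P+L)\longrightarrow H^0(E,P+L)=H^0(W,L)
\]
is surjective. This contradicts $W\subset\Bs|L|$.
\end{proof}

\begin{remark*}
In the second proof, the assumptions that $D$ is reduced and that $\dim X=5$ serve only to make $E$ exceptional with an image of dimension at most three.
\end{remark*}

\begin{thebibliography}{BCHM10}

\bibitem[Amb99]{Amb99}
Florin Ambro.
\newblock Ladders on {F}ano varieties.
\newblock {\em J. Math. Sci. (New York)}, 94(1):1126--1135, 1999.

\bibitem[BCHM10]{BCHM10}
Caucher Birkar, Paolo Cascini, Christopher Hacon, and James McKernan.
\newblock Existence of minimal models for varieties of log general type.
\newblock {\em J. Amer. Math. Soc.}, 23(2):405--468, 2010.

\bibitem[BM16]{BM16}
Fedor Bogomolov and Michael McQuillan.
\newblock Rational curves on foliated varieties.
\newblock In {\em Foliation theory in algebraic geometry}, Simons Symp., pages 21--51. Springer, 2016.

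\bibitem[Bos01]{Bos01}
Jean-Beno\^it Bost.
\newblock Algebraic leaves of algebraic foliations over number fields.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 93:161--221, 2001.

\bibitem[CH20]{CH20}
Junyan Cao and Andreas H\"oring.
\newblock Rational curves on compact {K}\"ahler manifolds.
\newblock {\em J. Differential Geom.}, 114(1):1--39, 2020.

\bibitem[Fle84]{Fle84}
Hubert Flenner.
\newblock Restrictions of semistable bundles on projective varieties.
\newblock {\em Comment. Math. Helv.}, 59(4):635--650, 1984.

\bibitem[Flo13]{Flo13}
Enrica Floris.
\newblock Fundamental divisors on {F}ano varieties of index {$n-3$}.
\newblock {\em Geom. Dedicata}, 162:1--7, 2013.

\bibitem[Fuj11]{Fuj11}
Osamu Fujino.
\newblock Fundamental theorems for the log minimal model program.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 47(3):727--789, 2011.

\bibitem[H\'S20]{HS20}
Andreas H\"oring and Robert \'Smiech.
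\newblock Anticanonical system of {F}ano fivefolds.
\newblock {\em Math. Nachr.}, 293(1):115--119, 2020. arXiv:1903.08711.

\bibitem[Kaw98]{Kaw98}
Yujiro Kawamata.
\newblock Subadjunction of log canonical divisors {II}.
\newblock {\em Amer. J. Math.}, 120(5):893--899, 1998.

\bibitem[Kaw00]{Kaw00}
Yujiro Kawamata.
\newblock On effective non-vanishing and base-point-freeness.
\newblock {\em Asian J. Math.}, 4(1):173--181, 2000.

\bibitem[KM98]{KM98}
J\'anos Koll\'ar and Shigefumi Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[Kol86]{Kol86}
J\'anos Koll\'ar.
\newblock Higher direct images of dualizing sheaves {I}.
\newblock {\em Ann. of Math. (2)}, 123(1):11--42, 1986.

\bibitem[Kol95]{Kol95}
J\'anos Koll\'ar.
\newblock {\em Shafarevich maps and automorphic forms}.
\newblock Princeton University Press, 1995.

\bibitem[Kov00]{Kov00}
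S\'andor Kov\'acs.
\newblock A characterization of rational singularities.
\newblock {\em Duke Math. J.}, 102(2):187--191, 2000.

\bibitem[KST07]{KST07}
Stefan Kebekus, Luis Sol\'a Conde, and Matei Toma.
\newblock Rationally connected foliations after {B}ogomolov and {M}c{Q}uillan.
\newblock {\em J. Algebraic Geom.}, 16(1):65--81, 2007.

\bibitem[Lan04]{Lan04}
Adrian Langer.
\newblock Semistable sheaves in positive characteristic.
\newblock {\em Ann. of Math. (2)}, 159(1):251--276, 2004.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld.
\newblock {\em Positivity in algebraic geometry {I}}.
\newblock Springer, 2004.

\bibitem[Miy87]{Miy87}
Yoichi Miyaoka.
\newblock The {C}hern classes and {K}odaira dimension of a minimal variety.
\newblock In {\em Algebraic geometry, Sendai, 1985}, volume 10 of {\em Adv. Stud. Pure Math.}, pages 449--476. North-Holland, 1987.

\bibitem[Muk81]{Muk81}
Shigeru Mukai.
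\newblock Duality between {$D(X)$} and {$D(\hat X)$} with its application to {P}icard sheaves.
\newblock {\em Nagoya Math. J.}, 81:153--175, 1981.

\bibitem[Ou23]{Ou23}
Wenhao Ou.
\newblock On generic nefness of tangent sheaves.
\newblock {\em Math. Z.}, 304, 2023. arXiv:1703.03175.

\bibitem[Sho80]{Sho80}
Vyacheslav Shokurov.
\newblock Smoothness of the general anticanonical divisor on a {F}ano 3-fold.
\newblock {\em Math. USSR Izv.}, 14(2):395--405, 1980.

\bibitem[Xie09]{Xie09}
Qihong Xie.
\newblock A note on the effective non-vanishing conjecture.
\newblock {\em Proc. Amer. Math. Soc.}, 137(1):61--63, 2009.

\end{thebibliography}
\end{document}
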